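\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Id}{{\rm d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\allowdisplaybreaks[1]

\begin{document}

\title[Spin wave theory on weighted graphs]{Spin wave theory for the Heisenberg ferromagnet on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,b,\mu)$ be a finite weighted graph with heat kernel $p(t,x,y)$, and let $\HH$ be the associated quantum Heisenberg ferromagnet, with spin $\mu(x)/2$ at the vertex $x$. Spin wave theory predicts that
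$$
\log\tr\big(\ee^{-\beta\HH}\big)\approx\sum_k\frac1k\int p(k\beta,x,x)\,\Id\mu(x).
$$
We prove this with a power saving error that is uniform in the graph. The only assumption is that the heat kernel diagonal decays like a power of $t$ in $L^q$-mean for some $q>1$, and the result is false for $q=1$. No periodicity, degree bound or volume growth condition is needed. In particular, we obtain the low temperature free energy of the diluted ferromagnet on supercritical percolation clusters in every dimension $d\geq2$, with Kirkpatrick's formula for the spin wave stiffness, and the fracton law on the Sierpi\'nski gasket. The known leading order asymptotics on $\IZ^d$ are special cases. The proof rests on a principle of not feeling the boundary for magnons, which becomes effective after a sharp subordination inequality for $\HH$.
\end{abstract}

\maketitle

\section{Introduction}

Consider first the nearest neighbour ferromagnet $\HH=\sum_{\{x,y\}}(S^2-\vec S_x\cdot\vec S_y)$ of spin $S$ in a box $\Lambda\subset\IZ^d$. Bloch \cite{bloch} argued that at low temperature its excitations, the magnons, behave like free bosons of energy $S\varepsilon(\xi)$, where $\varepsilon(\xi)=2\sum_j(1-\cos\xi_j)$. This leads to
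\begin{align}\label{bloch}
\lim_{\Lambda\uparrow\IZ^d}\frac{\log\tr\big(\ee^{-\beta\HH}\big)}{|\Lambda|}\sim-\int_{[-\pi,\pi]^d}\log\big(1-\ee^{-\beta S\varepsilon(\xi)}\big)\frac{\Id\xi}{(2\pi)^d}\quad\text{as }\beta\to\infty.
\end{align}
After one-sided bounds by Conlon/Solovej \cite{cs} and T\'oth \cite{toth}, formula (\ref{bloch}) was proved by Correggi/Giuliani/Seiringer \cite{cgs} for $d\geq3$, by Napi\'orkowski/Seiringer \cite{ns} for $d=1$, and recently by Klippel \cite{kl1} for $d=2$. Klippel \cite{kl2} has also treated finite and long range couplings in the plane, and the large spin limit is due to Correggi/Giuliani \cite{cg}. For spontaneous magnetization on $\IZ^d$, $d\geq3$, see the recent preprint \cite{oai}. The problem studied in these works is set on a regular lattice, and (\ref{bloch}) itself is written in terms of the Fourier transform.

If one expands the logarithm, however, the right-hand side of (\ref{bloch}) becomes a sum of return probabilities of a random walk. In this form the prediction reads
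\begin{align}\label{pred}
\log\tr\big(\ee^{-\beta\HH}\big)\approx\sum_k\frac1k\int p(k\beta,x,x)\,\Id\mu(x),
\end{align}
and it makes sense on every weighted graph $(X,b,\mu)$ with heat kernel $p$. Physicists have long used it in this generality. For a randomly diluted magnet, the stiffness $S$ in (\ref{bloch}) should be multiplied by the electrical conductivity of the network and divided by the density of the infinite cluster (Kirkpatrick \cite{kirk}). On a fractal, $d$ should be replaced by the spectral dimension (the fracton picture of Alexander/Orbach \cite{ao}). To our knowledge neither statement has been proved for the quantum ferromagnet.

Our approach to (\ref{pred}) comes from G\"uneysu's work \cite{gue} on semiclassical limits of one-particle partition functions on Dirichlet spaces. There the Feynman-Kac formula reduces the problem to the diagonal of the unperturbed heat kernel. Two inputs replace all geometric assumptions: an integrable bound on this diagonal, and a principle of not feeling the boundary for pinned paths. We carry this idea over to a many-body system in infinite volume. The boundary that a magnon should not feel is now formed by the other magnons.\vspace{1mm}

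\emph{Theorem \ref{main} below shows that (\ref{pred}) holds, with a power saving error, on every weighted graph whose heat kernel diagonal decays polynomially in $L^q$-mean for some $q>1$. The spins and the nonnegative external field are arbitrary.}\vspace{1mm}

The two predictions above follow, as far as the free energy is concerned (Corollaries \ref{perc} and \ref{gasket}). On $\IZ^d$, one estimate covers all dimensions, long range couplings, low temperature and large spin (Corollary \ref{lattice}). The condition $q>1$ cannot be weakened to $q=1$.

Let us comment on the proof. The obstacle is that magnons do meet each other in low dimensions. We get around this with Theorem \ref{sub}: the Hamiltonian decreases if the graph Laplacian $L$ is replaced with $\lambda L(\lambda+L)^{-1}$. For $\lambda$ somewhat larger than $1/\beta$ this hardly changes the thermal part of the spectrum, but a magnon now makes only about $\beta\lambda$ jumps in time $\beta$. Theorem \ref{nfb} shows that each jump is unlikely to meet another magnon, and the Feynman-Kac formula then gives the upper bound in a small external field. The field is removed by a diamagnetic inequality, without cutting any bonds. The lower bound follows from convexity, so the two halves of the argument in \cite{gue} exchange their roles.

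Several tools are borrowed. Theorem \ref{sub} combines the octopus inequality of Caputo/Liggett/Richthammer \cite{clr} with an identity for determinantal sampling \cite{mdk} (see also \cite{ag}). Alon/Kozma \cite{ak} have used the octopus inequality for related comparisons up to constants, whereas we need the constant $1$. Theorem \ref{nfb} uses the stable polynomials of Borcea/Br\"and\'en/Liggett \cite{bbl}, in the tradition of Asano \cite{asano}; we believe that they also play a role in \cite{oai}. The projected Bose trial state is in the spirit of \cite{cgs}, and a clustering step is adapted from facility location \cite{mp,bcis}.

\section{Main results}

A \emph{weighted graph} $(X,b,\mu)$ consists here of a countable set $X$, a symmetric function $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$, and a function $\mu:X\to\{1,2,\dots\}$, which we regard as a measure. Connectedness is not assumed. Let
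$$
Lf(x)=\frac1{\mu(x)}\sum_yb(x,y)\big(f(x)-f(y)\big),
$$
and let $p(t,x,y)$ be the minimal heat kernel of $L$ with respect to $\mu$. The function $p(t,x,x)$ is nonincreasing in $t$ and bounded by $1/\mu(x)\leq1$. For finite $Y\subset X$ we write
$$
\|f\|_{q,Y}=\Big(\frac1{\mu(Y)}\int_Y|f|^q\,\Id\mu\Big)^{1/q},
$$
and $p(t)$ stands for the function $x\mapsto p(t,x,x)$.

\begin{Definition}
Let $X$ be finite and $w:X\to[0,\infty)$. Let $\vec S_x$ be spin operators of spin $S_x=\mu(x)/2$ on $\bigotimes_x\IC^{\mu(x)+1}$. The \emph{ferromagnet on $(X,b,\mu)$ in the field $w$} is
$$
\HH_{b,\mu}(w)=\sum_{\{x,y\}}\frac{b(x,y)}2\Big(1-\frac{\vec S_x\cdot\vec S_y}{S_xS_y}\Big)+\sum_xw(x)\big(S_x-S^3_x\big).
$$
\end{Definition}

Every isotropic ferromagnet $\sum_{\{x,y\}}J(x,y)(S_xS_y-\vec S_x\cdot\vec S_y)$ with $J\geq0$ is of this form, with $b(x,y)=2S_xS_yJ(x,y)$. For infinite graphs we adapt the control pairs of \cite{gue}.

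\begin{Definition}
A sequence of finite sets $X_n\subset X$ is a \emph{F\o lner sequence} if
$$
\partial_n:=\frac1{\mu(X_n)}\sum_{x\in X_n,\,y\notin X_n}b(x,y)\longrightarrow0.
$$
Given such a sequence and $1<q<\infty$, a number $\nu>0$ and a function $\varrho:X\to[0,\infty)$ form a \emph{$q$-control pair} if
$$
p(t,x,x)\leq\varrho(x)t^{-\nu}\quad\text{for all }t>0,\ x\in X,\qquad\limsup_n\|\varrho\|_{q,X_n}<\infty.
$$
We write $Z_n(\beta,h)$ for the partition function of the ferromagnet on the subgraph induced on $X_n$, in the constant field $h\geq0$.
\end{Definition}

\begin{Example}\label{exlat}
Let $X=\IZ^d$, $X_n=\Lambda_n:=[-n,n]^d\cap\IZ^d$, $\mu=2S$ and $b(x,y)=2S^2J(x-y)$, where $J\geq0$ is even and summable. Assume that
$$
\varepsilon(\xi):=\sum_xJ(x)(1-\cos\xi\cdot x)\geq c|\xi|^{\sigma}\quad\text{on }[-\pi,\pi]^d
$$
for some $c,\sigma>0$. Then $p(t,x,x)=(2S)^{-1}(2\pi)^{-d}\int\ee^{-tS\varepsilon(\xi)}\Id\xi$. So $\nu=d/\sigma$ and a constant $\varrho=C_JS^{-1-\nu}$ form a $q$-control pair for every $q$.
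\end{Example}

\begin{Example}\label{experc}
Let $d\geq2$, and put i.i.d.\ couplings $J_e\in\{0\}\cup[c,1]$, $c>0$, on the edges of $\IZ^d$. Assume that the probability of $J_e>0$ exceeds the bond percolation threshold. Let $X$ be the infinite cluster, $\theta$ its density, $X_n=X\cap\Lambda_n$, $\mu=2S$ and $b=2S^2J$. Let $\Sigma>0$ be the effective conductivity of the network and put $D=S\Sigma/\theta$. The local limit theorem of Dario/Gu \cite[Theorem 1]{dg} gives random times $\mathscr T(x)$ with stretched exponential tails such that
\begin{align}\label{llt}
\Big|p(t,x,x)-\frac{(4\pi Dt)^{-d/2}}{2S\theta}\Big|\leq Ct^{-d/2-1/4}\quad\text{for all }x\in X,\ t\geq\mathscr T(x).
\end{align}
This yields a $q$-control pair with $\nu=d/2$ (see Section \ref{cors}). If edges are really removed, the cluster contains arbitrarily long one-dimensional pieces, so $\varrho$ cannot be bounded.
\end{Example}

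\begin{Example}\label{exgas}
On the infinite Sierpi\'nski gasket graph with constant spin and constant couplings, $p(t,x,x)\asymp t^{-\nu}$ uniformly for $t\geq1$, where $\nu=\log3/\log5$ \cite{jones}. The triangles of level $n$ form a F\o lner sequence.
\end{Example}

The main result is an estimate for finite graphs.

\begin{Theorem}\label{main}
Let $\nu>0$, $1<q<\infty$ and $0<\kappa<\frac{q-1}{3q+2}\cdot\frac{\nu}{1+\nu}$. There is a constant $C=C(\nu,q,\kappa)$ with the following property. Let $(X,b,\mu)$ be a finite weighted graph, $\beta>0$ and $0<\delta\leq1$, and assume
\begin{align}\label{hyp}
\|p(t\beta)\|_{q,X}\leq\delta\,t^{-\nu}\quad\text{for all }0<t\leq1/\delta.
\end{align}
Then for every $w:X\to[0,\infty)$ one has
\begin{align}\label{concl}
\Big|\log\tr\big(\ee^{-\beta\HH_{b,\mu}(w)}\big)-\sum_{1\leq k\leq1/\delta}\frac1k\tr\big(\ee^{-k\beta(L+w)}\big)\Big|\leq C\delta^{1+\kappa}\mu(X).
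\end{align}
\end{Theorem}

Theorem \ref{main} is proved in Section \ref{proofmain}.

\begin{Remark}
1. For $w=0$ the sum in (\ref{concl}) is the one in (\ref{pred}), and its natural size is $\delta\mu(X)$. It has to be truncated because $L$ has a zero mode on a finite graph. The hypothesis involves only the unperturbed heat kernel. We do not expect the exponent $\kappa$ to be optimal, and we make no claim about spontaneous magnetization.

2. For $q=1$ even the leading term can be wrong. Take a star whose centre has $\mu=n$ and whose $n$ leaves have $\mu=1$, with edge weights $u_j=(j/n)^{1/\nu}$. By interlacing, $\tr(\ee^{-tL})$ differs from $\sum_j\ee^{-tu_j}$ by at most $1$. So for large $n$, (\ref{hyp}) holds with $q=1$ and $\delta=\Gamma(1+\nu)\beta^{-\nu}$. Lieb's coherent state bounds \cite{lieb}, applied to the central spin, give
$$
\log\tr\big(\ee^{-\beta\HH_{b,\mu}(0)}\big)=\sum_j\log(1+\ee^{-\beta u_j})+O(\beta+\log n).
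$$
As $n\to\infty$ and then $\beta\to\infty$, the ratio of the two terms in (\ref{concl}) tends to $1-2^{-\nu}$.
\end{Remark}

In infinite volume the theorem takes the following form.

\begin{Corollary}\label{infinite}
Let $(X_n)$ be a F\o lner sequence, $(\nu,\varrho)$ a $q$-control pair, $\kappa$ as in Theorem \ref{main}, and $K>\limsup_n\|\varrho\|_{q,X_n}$. If $\delta:=K\beta^{-\nu}\leq1$, then for all $h\geq0$,
$$
\limsup_{n\to\infty}\frac1{\mu(X_n)}\Big|\log Z_n(\beta,h)-\sum_{k=1}^\infty\frac{\ee^{-k\beta h}}k\int_{X_n}p(k\beta,x,x)\,\Id\mu(x)\Big|\leq C(\nu,q,\kappa)\,\delta^{1+\kappa}.
$$
\end{Corollary}

For the diluted ferromagnet we get Bloch's law for the free energy, with Kirkpatrick's stiffness $D=S\Sigma/\theta$.

\begin{Corollary}\label{perc}
In the situation of Example \ref{experc}, almost surely and for all large $\beta$,
$$
\limsup_{n\to\infty}\Big|\frac{\log Z_n(\beta,0)}{|\Lambda_n|}-\frac{\zeta(1+d/2)}{(4\pi D\beta)^{d/2}}\Big|\leq C\beta^{-d/2-1/7},
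$$
where $C$ depends only on $d$, $S$ and the law of the couplings.
\end{Corollary}

These two corollaries are proved in Section \ref{cors}. The next two are immediate from Corollary \ref{infinite} and the examples.

\begin{Corollary}\label{gasket}
In the situation of Example \ref{exgas} there is $c>0$ such that, for large $\beta$, all accumulation points of $\log Z_n(\beta,0)/|X_n|$ lie between $c\beta^{-\log3/\log5}$ and $c^{-1}\beta^{-\log3/\log5}$.
\end{Corollary}

\begin{Corollary}\label{lattice}
In the situation of Example \ref{exlat}, let $0<\kappa<\nu/(3+3\nu)$. There is $C=C(J,\kappa)$ such that, whenever $S(\beta S)^\nu\geq C$ and $h\geq0$,
$$
\limsup_{n\to\infty}\Big|\frac{\log Z_n(\beta,h)}{|\Lambda_n|}+\int_{[-\pi,\pi]^d}\log\big(1-\ee^{-\beta(S\varepsilon(\xi)+h)}\big)\frac{\Id\xi}{(2\pi)^d}\Big|\leq\frac{C(\beta S)^{-\nu}}{\big(S(\beta S)^{\nu}\big)^{\kappa}}.
$$
\end{Corollary}

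\section{Proof of Theorem \ref{main}}\label{proofmain}

We first prove four auxiliary results for spin $1/2$, so let $X$ be finite and $\mu=1$. The spin space has an orthonormal basis indexed by the sets $E\subset X$ of down spins. The operator $S_x^-$ adds $x$ to $E$, its adjoint is $S_x^+$, and $n_x=S_x^-S_x^+$. The operator $T_{xy}$ exchanges the spins at $x$ and $y$.

A \emph{Dirichlet matrix} is a real symmetric matrix $A$ on $X$ with $b(x,y):=-A(x,y)\geq0$ for $x\neq y$ and $w(x):=\sum_yA(x,y)\geq0$. Thus $A=L+w$. The entries of $\ee^{-tA}$ are nonnegative, and they decrease if $w$ is increased or $A$ is restricted to a subset. The ferromagnet
$$
\HH(A):=\HH_{b,1}(w)=\sum_{\{x,y\}}b(x,y)(1-T_{xy})+\sum_xw(x)n_x
$$
depends linearly on $A$. We put $Z(A)=\tr(\ee^{-\HH(A)})\geq1$ and, for positive definite $A$,
$$
\log Z_0(A)=-\tr\log(1-\ee^{-A})=\sum_{k\geq1}\frac1k\tr(\ee^{-kA}).
$$

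\begin{Theorem}\label{sub}
For every Dirichlet matrix $A$ and every $\lambda>0$, the matrix $A_\lambda:=\lambda A(\lambda+A)^{-1}$ is a Dirichlet matrix with $A_\lambda(x,x)\leq\lambda$, and
$$
\HH(A)\geq\HH(A_\lambda).
$$
\end{Theorem}

\begin{proof}
We have $A_\lambda=\lambda(1-r)$ with the symmetric substochastic matrix $r=\lambda(\lambda+A)^{-1}$, which gives the first assertion. For the inequality we may assume by continuity that $A$ is positive definite.

The octopus inequality \cite[Theorem 2.3]{clr} states that in every unitary representation of a symmetric group, for every point $o$ and all $c_y\geq0$ with $c=\sum_{y\neq o}c_y>0$,
\begin{align}\label{oct}
\sum_{y\neq o}c_y(1-T_{oy})\geq\frac1c\sum_{\{x,y\}\not\ni o}c_xc_y(1-T_{xy}).
\end{align}
Add a site $*$ to $X$ and take $c_y=b(o,y)$, $c_*=w(o)$, so that $c=A(o,o)$. Compress (\ref{oct}) to the states in which the spin at $*$ is up. This turns $1-T_{x*}$ into $n_x$, and we obtain $\HH(A)\geq\HH(A')$ for the Dirichlet matrix
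$$
A'(x,y)=A(x,y)-A(x,o)A(o,y)/A(o,o).
$$
This is one step of Gaussian elimination. Eliminating the points of a set $E\subset X$ one after the other, we get
\begin{align}\label{schur}
\HH(A)\geq\HH(A-AG_EA),
\end{align}
where $G_E$ is the inverse of the restriction $A|_E$, extended by zero.

For every square matrix one has $\det(\lambda+A)=\sum_E\lambda^{|X\setminus E|}\det(A|_E)$. Hence the numbers $\pi(E)=\lambda^{|X\setminus E|}\det(A|_E)/\det(\lambda+A)$ form a probability distribution. Differentiating the same identity with respect to the entries of $A$ gives $\sum_E\pi(E)G_E=(\lambda+A)^{-1}$. Now average (\ref{schur}) over $\pi$, and note that $A-A(\lambda+A)^{-1}A=A_\lambda$.
\end{proof}

The next result is our principle of not feeling the boundary. It says that a magnon on its way from $o$ is unlikely to find another magnon at the far end of an edge. With $\HH=\HH(A)$, $o\in X$ and $0\leq t\leq1$, put
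$$
\langle O\rangle=\frac{\tr(O\ee^{-\HH})}{Z(A)},\qquad\langle O\rangle_t=\frac{\tr\big(O\ee^{-t\HH}S_o^-\ee^{-(1-t)\HH}\big)}{Z(A)},\qquad G(t,x)=\langle S_x^+\rangle_t.
$$

\begin{Theorem}\label{nfb}
If $\rho:=\max_x\langle n_x\rangle\leq1/4$, then for all $x\neq y$,
$$
0\leq\langle S_x^+n_y\rangle_t\leq4\rho\,\big(G(t,x)+G(t,y)\big).
$$
\end{Theorem}

\begin{proof}
Call a complex polynomial \emph{stable} if it is identically zero, or if it does not vanish when all variables lie in the open upper half-plane. We use the following facts.
\begin{itemize}
\item[(i)] Stability is preserved by positive scalings of variables, identification of variables, differentiation, setting a variable equal to $0$, and limits \cite[Section 2]{wagner}.
\item[(ii)] If $f$ is stable and has degree at most one in each variable, and $f'$ arises from $f$ by exchanging two variables, then all convex combinations of $f$ and $f'$ are stable (\cite{bbl}, \cite[Section 4]{wagner}).
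\item[(iii)] A stable quadratic form with nonnegative coefficients has at most one positive eigenvalue \cite[Theorem 5.3]{cosw}.
\end{itemize}

Identify the basis vector $E$ with the monomial $z^E=\prod_{v\in E}z_v$. For $c\geq0$, the operator $\ee^{-c(1-T_{vv'})}$ is a convex combination of $1$ and $T_{vv'}$, and $\ee^{-cn_v}$ scales $z_v$. By Trotter's formula, $\ee^{-t\HH}$ has nonnegative entries and preserves stability. For $\operatorname{Im}u>0$ the operator $u+S_o^-$ preserves stability too. Indeed, it replaces $z_o$ with $(u^{-1}+z_o^{-1})^{-1}$ and multiplies the result by $u+z_o$.

Apply the invertible operator $M=\ee^{-t\HH}(u+S_o^-)\ee^{-(1-t)\HH}/Z(A)$ to $\prod_v(z_v+\zeta_v)$. It follows that
$$
\sum_{E,F\subset X}M(E,F)\,z^E\zeta^{X\setminus F}
$$
is stable in $(z,\zeta,u)$. For each $v\notin\{x,y\}$, identify $z_v$ with $\zeta_v$, differentiate in this variable, and set it equal to $0$. This takes the partial trace of $M$ over $v$. Finally differentiate in $\zeta_x$. Since $\HH$ preserves the number of down spins, we are left with the stable quadratic form
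\begin{align*}
&\langle S_x^+n_y\rangle_t\,z_xz_y+\langle\bar n_x\bar n_y\rangle\,u\zeta_y
+\langle S_x^+\bar n_y\rangle_t\,z_x\zeta_y+\langle\bar n_xn_y\rangle\,uz_y\\
&\quad+\langle S_y^+\bar n_x\rangle_t\,z_y\zeta_y+\langle S_y^-S_x^+\rangle\,uz_x,
\end{align*}
where $\bar n=1-n$. Its coefficients are nonnegative.

Let $P_1,P_2,P_3$ be the products of the first, second and third pair of coefficients. By (iii), and because its trace is zero, the $4\times4$ matrix of the form has a nonpositive determinant. This determinant is a positive multiple of
$$
P_1^2-2P_1(P_2+P_3)+(P_2-P_3)^2.
$$
Hence $P_1\leq2(P_2+P_3)$. We have $\langle\bar n_x\bar n_y\rangle\geq1/2$ and $P_2\leq\rho\,G(t,x)$. By Cauchy-Schwarz $\langle S_y^-S_x^+\rangle\leq\rho$, so $P_3\leq\rho\,G(t,y)$. The claim follows.
\end{proof}

The Feynman-Kac formula turns this into a bound in terms of the heat kernel diagonal.

\begin{Proposition}\label{fk}
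Let $0<a\leq1\leq\lambda$, and let $A$ be a Dirichlet matrix with $A(x,x)\leq\lambda$ and $\ee^{-A}(x,x)\leq a^2/(100\lambda)$ for all $x$. Then $Z(A+a)\leq Z_0(A+a/2)$.
\end{Proposition}

\begin{proof}
Let $h\geq a$, and define $G$ and $\rho=\rho(h)$ with $A+h$ in place of $A$. Assume for the moment that
\begin{align}\label{boot}
\rho(h)\leq a/(32\lambda).
\end{align}
We have $[n_x,S_x^+]=-S_x^+$ and $[1-T_{xy},S_x^+]=S_y^+(1-2n_x)-S_x^+(1-2n_y)$. Together with Theorem \ref{nfb} this gives
\begin{align*}
\partial_tG(t,x)&=-(A+h)G(t,x)+2\sum_yb(x,y)\big(\langle S_x^+n_y\rangle_t-\langle S_y^+n_x\rangle_t\big)\\
&\leq-\big(A+h-8\rho\lambda-8\rho b\big)G(t,x),
\end{align*}
where $b$ acts as a matrix. The commutation relations give $G(0,\cdot)\leq G(1,\cdot)+1_{\{o\}}$, and $G(1,o)=\langle n_o\rangle$. Thus
\begin{align}\label{iter}
G(1,\cdot)\leq Q\big(G(1,\cdot)+1_{\{o\}}\big),\qquad Q:=\ee^{-(A+h-8\rho\lambda-8\rho b)}.
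\end{align}
Let $\IE^{o,o}_k$ be the expectation for the walk generated by $-A$, pinned at $o$ at the times $0$ and $k$. By the Feynman-Kac formula,
$$
Q^k(o,o)=\ee^{-k(h-8\rho\lambda)}\,\ee^{-kA}(o,o)\,\IE^{o,o}_k\big[(1+8\rho)^{\text{number of jumps}}\big].
$$
Since $b\leq\lambda-A$ entrywise, we have $0\leq Q\leq\ee^{-(h-16\rho\lambda)}\ee^{-(1+8\rho)A}$ entrywise. In particular the last expectation is at most $\ee^{8\rho\lambda k}$, and $Q^k\to0$. Iterating (\ref{iter}) we find
\begin{align}\label{dens}
\langle n_o\rangle\leq\sum_{k\geq1}Q^k(o,o)\leq\sum_{k\geq1}\ee^{-k(h-a/2)}\,\ee^{-kA}(o,o).
\end{align}
The right-hand side is at most $(2/a)\,\ee^{-A}(o,o)\leq a/(50\lambda)$, which is strictly better than (\ref{boot}). As $\rho(h)$ is continuous and tends to $0$ for $h\to\infty$, both (\ref{boot}) and (\ref{dens}) hold for all $h\geq a$. It remains to insert (\ref{dens}) into $\log Z(A+a)=\int_a^\infty\sum_o\langle n_o\rangle\,\Id h$.
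\end{proof}

The opposite estimate comes from a trial state.

\begin{Proposition}\label{trial}
Let $A$ be a positive definite Dirichlet matrix and $\gamma=(\ee^A-1)^{-1}$. Let $Y\subset X$, and assume $\gamma(x,x)\leq a^2$ for all $x\notin Y$, where $a>0$. Then
$$
\log Z(A)\geq\log Z_0(A)-\sum_x\min\big(\gamma(x,x),\gamma(x,x)^2\big)-2a\tr(A\gamma)-|Y|.
$$
\end{Proposition}

\begin{proof}
Let $\mathbb A$ be the second quantization of $A$ on the bosonic Fock space over $\IC^X$. Let $e(\phi)$, $\phi\in\IC^X$, be the exponential vectors, and let $\mathsf g_K$ be the centred complex Gaussian measure with covariance $K$. Testing against exponential vectors shows
$$
\ee^{-\mathbb A}=\int|e(\phi)\rangle\langle e(\phi)|\,\Id\mathsf g_{\exp(-A)}(\phi).
$$
Identify the spin space with the range of the projection $P$ onto occupation numbers at most one, so that $Pe(\phi)=\bigotimes_x(1,\phi_x)$. Put $M=P\ee^{-\mathbb A}P$ and $Z'=\tr M$. Consider the probability measure
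$$
\frac1{Z'}\prod_x(1+|\phi_x|^2)\,\Id\mathsf g_{\exp(-A)}(\phi)=\frac{Z_0(A)}{Z'}\,\ee^{-\sum_xU(\phi_x)}\,\Id\mathsf g_\gamma(\phi),
$$
where $U(z)=|z|^2-\log(1+|z|^2)$, and write $\IE'$ for its expectation. Since $U(z)\leq\min(|z|^2,|z|^4/2)$, Jensen's inequality gives
\begin{align}\label{zprime}
\log Z'\geq\log Z_0(A)-\sum_x\min\big(\gamma(x,x),\gamma(x,x)^2\big).
\end{align}

Jensen's inequality in an eigenbasis of $M$ gives $-\tr(M\log M)\geq\tr(P\mathbb A\ee^{-\mathbb A})$. Also, $\mathbb Ae(\phi)$ is the derivative of $e(\phi+sA\phi)$ at $s=0$. The Gibbs variational principle for the state $M/Z'$ therefore yields
\begin{align*}
\log\frac{Z(A)}{Z'}&\geq\IE'\Big[\sum_x\frac{\bar\phi_x(A\phi)_x-w(x)|\phi_x|^2}{1+|\phi_x|^2}-\sum_{\{x,y\}}\frac{b(x,y)|\phi_x-\phi_y|^2}{(1+|\phi_x|^2)(1+|\phi_y|^2)}\Big]\\
&=-\sum_{\{x,y\}}b(x,y)\,\IE'\,\frac{\bar\phi_x\bar\phi_y(\phi_x-\phi_y)^2}{(1+|\phi_x|^2)(1+|\phi_y|^2)}\\
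&\geq-\sum_{\{x,y\}}b(x,y)\,\IE'\big[\min(1,|\phi_x|,|\phi_y|)\,|\phi_x-\phi_y|^2\big].
\end{align*}
The function $U$ is convex. By \cite[Theorem 5.1]{bl}, a log-concave perturbation of a Gaussian measure does not increase the centred absolute moments of order at least $1$ of real linear functionals. Both of our measures are invariant under a global phase rotation, so $\IE'|l|^j\leq\int|l|^j\,\Id\mathsf g_\gamma$ for all complex linear $l$ and $j\geq1$.

By Cauchy-Schwarz, the edges with an endpoint outside $Y$ thus contribute at most $\sqrt2\,a\tr(A\gamma)$ to the last sum. The other edges contribute at most $\tr(L_Y\gamma)$, where $L_Y$ is the Laplacian of the subgraph induced on $Y$. As $0\leq\gamma^{1/2}L_Y\gamma^{1/2}\leq A\gamma\leq1$ and $L_Y$ has rank at most $|Y|$, this trace is at most $|Y|$. Together with (\ref{zprime}), this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
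Constants $C$ depend only on $\nu,q,\kappa$. Absorbing $\beta$ into $b$ and $w$, we take $\beta=1$. Both terms in (\ref{concl}) lie in $[0,C\mu(X)]$, so we may assume that $\delta$ is small.\vspace{2mm}

\emph{Reduction to spin $1/2$.} Replace each $x$ with $\mu(x)$ copies of measure $1$ and field $w(x)$. Join copies of $x\neq y$ with the weight $b(x,y)/(\mu(x)\mu(y))$, and distinct copies of the same vertex with the weight $R$. The $R$-terms commute with the rest of the new Hamiltonian. Their kernel consists of the tensors that are symmetric in the copies of each vertex, and there the Hamiltonian equals $\HH_{b,\mu}(w)$.

Likewise, the new Laplacian acts as $L$ on functions that are constant on the copies of each vertex, and it is at least $R$ on their orthogonal complement. So both terms in (\ref{concl}) converge to the original ones as $R\to\infty$, and the new heat kernel diagonal is at most $p(t,x,x)+\ee^{-Rt}$. It is therefore enough to treat $\mu=1$ under the assumption
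\begin{align}\label{hyp2}
\|p(t)\|_{q,X}\leq2\delta t^{-\nu}\quad\text{for }0<t\leq1/\delta.
\end{align}

Put $A=L+w$, $V=|X|$, $\ell=\log(1/\delta)$ and
$$
a=\delta^{\frac{q-1}{3q+2}},\qquad\omega=\frac\nu{1+\nu},\qquad Y=\{x:p(1/2,x,x)>a^3/200\}.
$$
By (\ref{hyp2}) and Chebyshev's inequality,
\begin{align}\label{bad}
|Y|\leq C\delta^qa^{-3q}V=C\delta a^2V,\qquad\tr(\ee^{-tA})\leq2\delta t^{-\nu}V\quad(0<t\leq1/\delta).
\end{align}
Let $\Phi$ be the sum in (\ref{concl}). For $a/2\leq h\leq a$ we have $1-\ee^{-kh}\leq(ka)^\omega$. Since $\omega<\nu$,
\begin{align}\label{free}
|\log Z_0(A+h)-\Phi|\leq2\delta V\sum_{k\geq1}\frac{(ka)^\omega}{k^{1+\nu}}+V\sum_{k>1/\delta}\ee^{-ka/2}\leq C\delta a^\omega V.
\end{align}

\emph{Removal of the field.} We show that
\begin{align}\label{remove}
0\leq\log Z(A)-\log Z(A+a)\leq C\delta a^\omega\ell^{1+\nu}V.
\end{align}
The left inequality is clear. Let $\langle\cdot\rangle$ be the Gibbs state of $\HH(A)$, and put $\epsilon=\delta+\langle\HH(A)\rangle/V$. For $B\subset X$ let $M_B$ be $|B|/2$ minus the total spin quantum number of $B$. Then
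\begin{align}\label{casimir}
\sum_{\{x,y\}\subset B}(1-T_{xy})=M_B\big(|B|+1-M_B\big)\geq\frac{|B|}2M_B.
\end{align}
We claim that for every $0<\tau\leq1/\delta$ there is a partition of $X$ into at most $C\delta\tau^{-\nu}V$ blocks $B$ such that $M=\sum_BM_B$ satisfies
\begin{align}\label{blocks}
\langle M\rangle\leq C\tau\epsilon V.
\end{align}

To see this, let $\mathsf d(x,y)=\langle1-T_{xy}\rangle$, with $\mathsf d(x,x)=0$. By (\ref{oct}) for three points,
\begin{align}\label{tri}
\mathsf d(x,z)\leq2\mathsf d(x,y)+2\mathsf d(y,z).
\end{align}
The matrix $r=(1+\tau L)^{-1}$ is symmetric and stochastic. Theorem \ref{sub} for $L$ with $\lambda=1/\tau$ gives $\sum_{x,y}r(x,y)\mathsf d(x,y)\leq2\tau\epsilon V$. By (\ref{tri}), squaring $r$ increases this sum by at most a factor $4$. Fix a power of two $m>\nu$, and put $v(x)=\sum_yr^m(x,y)^2$. Then
$$
\sum_xv(x)=\frac1{\Gamma(2m)}\int_0^\infty t^{2m-1}\ee^{-t}\tr(\ee^{-t\tau L})\,\Id t\leq C\delta\tau^{-\nu}V,
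$$
where we used (\ref{hyp2}) for $t\leq1$ and monotonicity for $t\geq1$. Define
$$
F=\frac{\tau^{1+\nu}\epsilon}\delta,\qquad R(x)=2\sum_yr^m(x,y)\mathsf d(x,y)+Fv(x),\qquad N_x=\{y:\mathsf d(x,y)\leq R(x)\}.
$$
Thus $\sum_xR(x)\leq C\tau\epsilon V$. By Markov's inequality $N_x$ has $r^m(x,\cdot)$-measure at least $1/2$. Cauchy-Schwarz gives $|N_x|\geq1/(4v(x))$, and so $|N_x|R(x)\geq F/4$.

Go through $X$ in the order of increasing $R$. If there is an earlier centre $c$ with $\mathsf d(x,c)\leq8R(x)$, put $x$ into the block of such a $c$. Otherwise make $x$ the centre of a new block. By (\ref{casimir}) and (\ref{tri}), a block $B$ with centre $c$ satisfies
$$
\langle M_B\rangle\leq4\sum_{x\in B}\mathsf d(x,c)\leq32\sum_{x\in B}R(x),
$$
which proves (\ref{blocks}).

By (\ref{tri}) the sets $N_c$ of distinct centres are disjoint. Moreover $R(y)\geq R(c)/4$ for $y\in N_c$. Otherwise the centre $c'$ of the block of $y$ would precede $c$ and satisfy $\mathsf d(c,c')\leq2R(c)+16R(y)\leq8R(c)$, and $c$ would not be a centre. Hence $\sum_{y\in N_c}R(y)\geq F/16$. So there are at most $16\sum_xR(x)/F\leq C\delta\tau^{-\nu}V$ centres, and the claim is proved.

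By concavity of the logarithm, this partition satisfies
$$
\eta:=\sum_B\log(|B|+1)\leq C\delta\tau^{-\nu}\ell V.
$$
Let $h>0$. By Schur's lemma, the $SU(2)$-average of $\exp(-h\sum_{x\in B}n_x)$ acts on each irreducible component as its normalized trace there. This is at least $\ee^{-hM_B}/(|B|+1)$. Therefore
\begin{align}\label{avg}
\ee^{-hM}\leq\ee^\eta\int\bigotimes_B\bigotimes_{x\in B}g_B\,\ee^{-hn_x}g_B^{-1}\prod_B\Id g_B,
\end{align}
where $\Id g_B$ is the normalized Haar measure on $SU(2)$.

We use (\ref{avg}) first to bound $\epsilon$. The entropy of the Gibbs state is at least $\langle\HH(A)\rangle$, because $Z(A)\geq1$. By the variational principle it is at most $h\langle M\rangle+\log\tr(\ee^{-hM})$. Thus
$$
\epsilon-\delta\leq Ch\tau\epsilon+C\delta\tau^{-\nu}\ell+\ee^{-h}.
$$
The choice $h=\ell$, $\tau=1/(2C\ell)$ gives $\epsilon\leq C\delta\ell^{1+\nu}$.

Next, by Trotter's formula $\ee^{-\HH(A)}$ is a limit of convex combinations of operators $T_\pi\bigotimes_x\ee^{-c_xn_x}$, where $T_\pi$ permutes the sites and $c_x\geq0$. This is the path representation of \cite{toth}. For $2\times2$ matrices $Q_x$, the trace of $T_\pi\bigotimes_xQ_x$ is the product, over the cycles of $\pi$, of the traces of the ordered products of the $Q_x$. A $2\times2$ contraction $Q$ satisfies $|\tr Q|\leq1+|\det Q|$, with equality for $Q=\ee^{-cn}$. Consequently the trace of $\ee^{-\HH(A)}$ against the integrand in (\ref{avg}) is largest when all $g_B=1$, and then it equals $Z(A+h)$. With Jensen's inequality,
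$$
Z(A)\,\ee^{-a\langle M\rangle}\leq\tr\big(\ee^{-\HH(A)}\ee^{-aM}\big)\leq\ee^\eta Z(A+a).
$$
Now take $\tau=a^{-1/(1+\nu)}$, so that $a\tau=\tau^{-\nu}=a^\omega$. This proves (\ref{remove}).\vspace{2mm}

\emph{Proof of the upper bound.} Let $\lambda=1/a$, and let $A'$ be the restriction of $A_\lambda$ to $X\setminus Y$. It is a Dirichlet matrix, in which the edges leading to $Y$ have become a field of total strength at most $\lambda|Y|$. By Theorem \ref{sub},
$$
\HH(A+a)\geq\HH(A_\lambda+a)\geq\HH(A'+a)-\lambda|Y|.
$$
For $u\geq0$ the number $u_\lambda=\lambda u/(\lambda+u)$ is at least $\min(u,\lambda)/2$. So for $x\notin Y$ and small $\delta$,
$$
\ee^{-A'}(x,x)\leq\ee^{-A_\lambda}(x,x)\leq p(1/2,x,x)+\ee^{-\lambda/2}\leq a^3/100.
$$
Thus Proposition \ref{fk} applies to $A'$. The spins in $Y$ contribute a factor $2^{|Y|}$ to the trace, and we get
$$
\log Z(A+a)\leq2\lambda|Y|+\log Z_0(A'+a/2)\leq C\delta aV+\log Z_0(A_\lambda+a/2).
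$$
Let $f(u)=-\log(1-\ee^{-u-a/2})$. For $0<u\leq\lambda$ we have
$$
f(u_\lambda)-f(u)\leq\frac{u^2}{\lambda(\ee^{u/2}-1)}\leq Ca\,\ee^{-u/4},
$$
while $f(u_\lambda)\leq C\ee^{-\lambda/2}\leq C\delta a$ for $u>\lambda$. Summing over the eigenvalues of $A$ and using (\ref{bad}) and (\ref{free}), we arrive at
$$
\log Z(A+a)\leq\log Z_0(A+a/2)+C\delta aV\leq\Phi+C\delta a^\omega V.
$$

\emph{Proof of the lower bound.} We apply Proposition \ref{trial} to $A+a$. Here
$$
\gamma(x,x)=\sum_{k\geq1}\ee^{-k(A+a)}(x,x)\leq p(1,x,x)/a.
$$
This is at most $1/a$ on $Y$ and at most $a^2$ outside $Y$. By (\ref{bad}),
$$
\sum_x\min\big(\gamma(x,x),\gamma(x,x)^2\big)\leq|Y|/a+a\sum_xp(1,x,x)\leq C\delta aV.
$$
From $u/(\ee^u-1)\leq\ee^{-u/2}$ we get $\tr((A+a)\gamma)\leq C\delta V$. Hence
$$
\log Z(A+a)\geq\log Z_0(A+a)-C\delta aV\geq\Phi-C\delta a^\omega V.
$$

The two bounds and (\ref{remove}) give $|\log Z(A)-\Phi|\leq C\delta a^\omega\ell^{1+\nu}V$. By the assumption on $\kappa$ this is at most $C\delta^{1+\kappa}V$.
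\end{proof}

\section{Proof of Corollaries \ref{infinite} and \ref{perc}}\label{cors}

\begin{proof}[Proof of Corollary \ref{infinite}]
Here the usual principle of not feeling the boundary is needed, in an averaged form. Let $p_n$ be the heat kernel of the subgraph induced on $X_n$, and let $L_n^D$ be the restriction of $L$ to $X_n$ with Dirichlet conditions. The walks belonging to $p$ and $p_n$ can be coupled so that they agree until the first one leaves $X_n$. Thus for $x\in X_n$,
$$
|p_n(t,x,x)-p(t,x,x)|\leq1-\ee^{-tL_n^D}1(x).
$$
Integrate over $X_n$ and use the operator inequality $1-\ee^{-tL^D_n}\leq tL_n^D$. As both diagonals take values in $[0,1]$, we obtain
\begin{align}\label{bdry}
\|p_n(t)-p(t)\|_{q,X_n}^q\leq\|p_n(t)-p(t)\|_{1,X_n}\leq t\,\partial_n.
\end{align}
This tends to $0$ uniformly for $t\leq\beta/\delta$. So the induced subgraphs satisfy (\ref{hyp}) for large $n$, and Theorem \ref{main} applies with $w=h$. By (\ref{bdry}) we may replace $p_n$ with $p$ in the finitely many terms $k\leq1/\delta$. For large $n$ the remaining terms of the series contribute at most $\delta\sum_{k>1/\delta}k^{-1-\nu}\leq C\delta^{1+\nu}$ per unit of measure, and $\nu>\kappa$.
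\end{proof}

\begin{proof}[Proof of Corollary \ref{perc}]
Let $\nu=d/2$ and $c_0=(2S\theta)^{-1}(4\pi D)^{-\nu}$. For $x\in X$ put
$$
\varrho(x)=\sup_{t>0}t^\nu p(t,x,x),\qquad\varrho'(x)=\sup_{t>0}t^{\nu+1/4}\big|p(t,x,x)-c_0t^{-\nu}\big|,
$$
and let both functions vanish on $\IZ^d\setminus X$. They are stationary. By (\ref{llt}) and $p\leq1$ they are bounded by $C(1+\mathscr T(x))^{\nu+1/4}$, so all their moments are finite.

By the ergodic theorem, almost surely $\mu(X_n)/|\Lambda_n|\to2S\theta$, and $\|\varrho\|_{q,X_n}$ and $\|\varrho'\|_{1,X_n}$ converge to finite deterministic limits. In particular $(X_n)$ is a F\o lner sequence and $(\nu,\varrho)$ is a $q$-control pair. Since $\nu\geq1$, we can choose $q$ large and $\kappa$ such that $\nu\kappa\geq1/7$. Finally,
$$
\Big|\sum_{k\geq1}\frac1k\|p(k\beta)\|_{1,X_n}-c_0\,\zeta(1+\nu)\beta^{-\nu}\Big|\leq C\|\varrho'\|_{1,X_n}\,\beta^{-\nu-1/4}.
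$$
The claim now follows from Corollary \ref{infinite}, after multiplication by $\mu(X_n)/|\Lambda_n|$.
\end{proof}

\end{document}
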